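\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

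\begin{document}

\title[Decomposability of Steinberg algebras]{Using finite isotropy subgroups to study decomposability of Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every ample groupoid $G$, Hausdorff or not, and every commutative unital ring $R$, we determine when the Steinberg algebra $A_R(G)$ is a direct sum of two nonzero ideals. For connected $R$ we first parametrize all direct summands by systems of characters of finite normal subgroups of the isotropy groups. We deduce that decomposability depends on $R$ only through the set $\pi$ of primes that are not invertible in $R$. If $G$ is Hausdorff or minimal, then $A_R(G)$ is decomposable exactly when $G$ has a nontrivial clopen invariant set of units, or a normal bundle of finite groups with more than one $\pi$-block. Then we prove the corresponding theorem for the reduced $C^*$-algebra of any Hausdorff \'etale groupoid, and we give a graph condition for the decomposability of the algebras of any finitely aligned higher-rank graph.
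\end{abstract}
\maketitle

\section{Introduction}

Steinberg algebras, the convolution algebras of ample groupoids, were introduced in \cite{Steinberg} and \cite{CFST}. They include group rings, inverse semigroup algebras, Leavitt path algebras and Kumjian--Pask algebras. Over the complex numbers they are dense subalgebras of groupoid $C^*$-algebras.

Clark, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez and Siles Molina used this model to decide when the Leavitt path algebra $L_K(E)$ of a graph $E$ over a field $K$ is \emph{decomposable}, that is, a direct sum of two nonzero ideals. By \cite[Theorem 5.2]{CMMS} this happens exactly when the graph groupoid $G_E$ has a nontrivial clopen invariant set of units, a property which they also express in terms of $E$.

In this paper we solve the same problem for all ample groupoids and all commutative coefficient rings $R$. Clopen invariant sets no longer suffice, as the group algebra of a finite group shows. We may assume that $R$ has no idempotents other than $0$ and $1$, and we write $\pi$ for the set of primes that are not invertible in $R$. For a groupoid $G$ that is Hausdorff or minimal, our main theorem says that $A_R(G)$ is decomposable if and only if one of the following holds:
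\begin{enumerate}
\item[(a)] The unit space has a nonempty, proper, clopen invariant subset.
\item[(b)] The isotropy contains a normal, locally trivial bundle of finite groups in which some fibre has more than one $\pi$-block.
\end{enumerate}
(See Theorem \ref{thm:main}.) Over a field of characteristic zero, (b) asks only that the bundle be nontrivial. Over any other field it can also be read from the normal structure of the fibre (Corollary \ref{cor:fields}).

For the remaining groupoids this criterion is false, even if $G$ is effective and has finite isotropy (Examples \ref{exm:main}). Theorem \ref{thm:main} covers them too, by means of what we call \emph{character systems}. A character system chooses at each unit a finite normal subgroup of the isotropy group and a set of its ordinary irreducible characters, compatibly with conjugation and with passage to nearby units. The notion does not involve $R$. In Theorem \ref{thm:systems} and Corollary \ref{cor:summands} we show that these systems parametrize all direct summands of $A_R(G)$. One consequence is that decomposability depends on $R$ only through $\pi$. Another is that, for $R=\ZZ$, the clopen set criterion of \cite{CMMS} holds for every ample groupoid (Corollary \ref{cor:clopen}).

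The characteristic zero criterion also decides the decomposability of $C^*_r(G)$, for every Hausdorff \'etale groupoid and every minimal ample groupoid (Theorem \ref{thm:cstar}). For ample $G$ we find that $A_\CC(G)$ and $C^*_r(G)$ are decomposable together whenever $G$ is Hausdorff, or minimal, or has amenable isotropy groups. This can fail outside these three classes (Example \ref{exm:free}), and there we do not characterize the decomposability of $C^*_r(G)$.

Decomposability has also been studied for graph $C^*$-algebras by Hong \cite{Hong}, for Leavitt path algebras by Aranda Pino and Nasr-Isfahani \cite{AN}, and for the $C^*$-algebras of locally convex row-finite $k$-graphs by Larki \cite{Larki}. The center of a Leavitt path algebra over a commutative ring is computed in \cite{CMMS2}. We rely on Burns's theorem on central idempotents of group rings \cite{Burns}, which \"Oinert \cite{Oinert} has recently extended to large classes of group-graded rings, Leavitt path rings among them. In the last section we return to graphs. We recover the theorem of \cite{CMMS}, and we treat all finitely aligned $k$-graphs, without row-finiteness or local convexity (Theorem \ref{thm:kgraph}).

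\section{Preliminaries}

\noindent\textbf{Rings.} Coefficient rings are commutative, unital and nonzero. Such a ring $R$ is \emph{connected} if its only idempotents are $0$ and $1$. We write $\pi(R)$ for the set of prime numbers that are not invertible in $R$. Let $\cO\subseteq\CC$ be the ring generated by all roots of unity. For a set of primes $\pi$, put
\[
\ZZ_\pi:=\ZZ[1/q \mid q \text{ prime},\ q\notin\pi],\qquad \cO_\pi:=\cO[1/q \mid q \text{ prime},\ q\notin\pi].
\]
As $\cO_\pi$ is integral over $\ZZ_\pi$, we have $\cO_\pi\cap\QQ=\ZZ_\pi$ and $\pi(\cO_\pi)=\pi$.

Let $A$ be a ring with local units or a $C^*$-algebra. A \emph{direct summand} of $A$ is an ideal $I$ such that $A=I\oplus J$ for some ideal $J$. Then $J$ is the annihilator of $I$. Hence direct summands correspond bijectively to idempotent $A$-bimodule maps $P\colon A\to A$. Such a map is multiplicative, and in the $C^*$-case it is a $*$-homomorphism.

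\begin{remark}\label{rmk:idem}
Commuting idempotents $a,b$ satisfy $(a-b)^3=a-b$. Therefore $a=b$ in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $a-b$ is nilpotent, or has norm less than $1$ in a Banach algebra.
\item $a$ and $b$ are square matrices over an integral domain $D$, and they have the same image under some unital homomorphism $D\to R$.
\end{enumerate}
For (ii), note that $c=(a-b)^2$ is an idempotent with image $0$. So $\det(1-c)$ is an idempotent of $D$ with image $1$, and it must equal $1$. Thus the idempotent $1-c$ is invertible, and $c=0$. We apply (ii) to group rings of finite groups through the regular representation.
\end{remark}

\noindent\textbf{Characters and blocks.} Let $N$ be a finite group and $\Irr(N)$ its set of irreducible complex characters. The central idempotents of $\CC N$ are the elements
\[
e_\cC:=\sum_{\chi\in\cC}e_\chi \quad (\cC\subseteq\Irr(N)),\qquad\text{where}\quad e_\chi:=\frac{\chi(1)}{|N|}\sum_{g\in N}\chi(g^{-1})g.
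\]
The central character $\omega_\chi\colon Z(\CC N)\to\CC$ sends class sums into $\cO$. For each prime $p$, the set $\Irr(N)$ is partitioned into \emph{$p$-blocks}. We need two standard facts, valid for every prime ideal $\mathfrak p$ of $\cO$ containing $p$ (see \cite[Chapter 15]{Isaacs} and \cite[Chapter 3]{Navarro}).
\begin{enumerate}
\item[(B1)] Characters $\chi$ and $\psi$ are in the same $p$-block if and only if $\omega_\chi$ and $\omega_\psi$ are congruent modulo $\mathfrak p$ on all class sums.
\item[(B2)] If $\cC$ is a union of $p$-blocks, then the coefficients of $e_\cC$ lie in the localization of $\cO$ at $\mathfrak p$.
\end{enumerate}
A subset of $\Irr(N)$ is \emph{$\pi$-closed} if it is a union of $p$-blocks for every $p\in\pi$. The minimal nonempty $\pi$-closed sets are the \emph{$\pi$-blocks}, and the one containing the trivial character is \emph{principal}. For $\pi=\emptyset$ the $\pi$-blocks are the singletons.

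\medskip

\noindent\textbf{Groupoids and Steinberg algebras.} Throughout, $G$ is an \'etale groupoid whose unit space $X=G^{(0)}$ is nonempty, locally compact and Hausdorff. We do not assume that $G$ is Hausdorff or second countable. We write $G_x=s^{-1}(x)$, and $G_x^x$ for the isotropy group at $x$. If $B$ is a bisection and $y\in s(B)$, then $By$ denotes the element of $B$ with source $y$. Two open bisections that agree at $x$ agree at all $y$ near $x$, since their intersection is open.

The groupoid is \emph{minimal} if every orbit is dense, and \emph{effective} if the interior of its isotropy is $X$. We call it \emph{topologically decomposable} if $X$ has a clopen invariant subset other than $\emptyset$ and $X$. It is \emph{ample} if the compact open bisections form a basis.

For ample $G$, the Steinberg algebra $A_R(G)$ is the $R$-span of the characteristic functions $1_B$ of compact open bisections, under convolution. Thus $1_B1_D=1_{BD}$, and the elements $1_U$ with $U\subseteq X$ compact open are local units. For an open invariant set $U\subseteq X$, let $I(U)$ be the ideal spanned by the $1_B$ with $s(B)\subseteq U$.

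\section{Class functions}

In this section and the next, $G$ is ample. A \emph{class function} is a function $f$ on $G$ that vanishes off the isotropy and satisfies $f(\gamma g\gamma^{-1})=f(g)$ whenever $s(g)=r(g)=s(\gamma)$. Steinberg showed that the center of $A_R(G)$ consists of the class functions in $A_R(G)$ \cite[Proposition 4.13]{Steinberg}. A direct summand need not have an identity element, so we must allow larger supports.

\begin{definitions}
For $f\colon G\to R$, let $f_x$ be the restriction of $f$ to $G_x$, and let $f1_U$ be the function equal to $f$ on $s^{-1}(U)$ and to $0$ elsewhere. We say that $f$ is \emph{locally in} $A_R(G)$ if every unit has a compact open neighbourhood $U\subseteq X$ with $f1_U\in A_R(G)$. By compactness this then holds for all compact open $U\subseteq X$. Each $f_x$ then has finite support, and we regard it as an element of the free module $RG_x$.

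Let $\cE_R(G)$ be the set of class functions $e$ that are locally in $A_R(G)$ and for which every $e_x$ is an idempotent of the group ring $RG^x_x$. Its \emph{trivial} elements are $0$ and $1_X$.
\end{definitions}

The set $\cE_R(G)$ is closed under $e\mapsto 1_X-e$ and under convolution, which is given by $(ee')_x=e_xe'_x$.

\begin{lemma}\label{lem:summands}
The map $e\mapsto eA_R(G)$ is a bijection from $\cE_R(G)$ onto the set of direct summands of $A_R(G)$.
\end{lemma}

\begin{proof}
Fix $e\in\cE_R(G)$ and a compact open bisection $B$. Then $e1_B=(e1_{r(B)})1_B\in A_R(G)$. Both $e1_B$ and $1_Be$ vanish at $\gamma$ unless some $\beta\in B$ has the same source and range as $\gamma$. In that case their values are $e(\gamma\beta^{-1})$ and $e(\beta^{-1}\gamma)$, which are equal. So $f\mapsto ef$ is an idempotent bimodule map, and its values $e1_U$ determine $e$.

Conversely, let $P$ be an idempotent bimodule map. For compact open $U,V\subseteq X$ we have
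\[
P(1_U)1_V=P(1_{U\cap V})=1_VP(1_U).
\]
Hence there is a function $e$ with $P(1_U)=e1_U$ for all $U$. If $r(\gamma)\ne s(\gamma)$, choose $U=V$ containing $s(\gamma)$ but not $r(\gamma)$ to get $e(\gamma)=0$. If $\gamma\in B$ and $s(g)=r(g)=s(\gamma)$, evaluating $P(1_{r(B)})1_B=1_BP(1_{s(B)})$ at $\gamma g$ gives $e(\gamma g\gamma^{-1})=e(g)$. Since $P(1_U)$ is idempotent, so is each $e_x$. Thus $e\in\cE_R(G)$. Finally, $P(f)=P(1_U)f=ef$ whenever $1_Uf=f$.
\end{proof}

Burns \cite{Burns} proved that the support of a central idempotent of any group ring $R\Gamma$ generates a finite subgroup of $\Gamma$, called its \emph{support group}. So each $e\in\cE_R(G)$ has a finite normal support group at every unit. To compare these groups at nearby units we adapt the usual construction of an orbifold chart.

\begin{definition}
A \emph{chart} for a finite subgroup $N\le G^x_x$ is a family $(B_g)_{g\in N}$ of compact open bisections such that $g\in B_g$, $B_gB_h=B_{gh}$ and $B_1\subseteq X$. We call $B_1$ the \emph{base} of the chart. It is the source and the range of each $B_g$.
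\end{definition}

\begin{lemma}\label{lem:local}
Fix $x\in X$, a finite subgroup $N\le G_x^x$, and a function $f$ that is locally in $A_R(G)$.
\begin{enumerate}[\rm (i)]
\item If $f_x=0$, then $f_y=0$ for all $y$ near $x$.
\item Given open bisections $D_g\ni g$ for $g\in N$, there are arbitrarily small compact open neighbourhoods $U$ of $x$ for which $(D_gU)_{g\in N}$ is a chart.
\item If $f_x$ is supported in $N$, then for every chart $(B_g)$ for $N$ and all $y$ near $x$,
\begin{equation}\label{eq:local}
f_y=\sum_{g\in N}f(g)\,B_gy .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Over a neighbourhood of $x$, write $f=\sum_i c_i1_{C_i}$ with each $C_i$ a compact open bisection. The sets $s(C_i)$ are clopen. So for $y$ near $x$ we have $y\in s(C_i)$ if and only if $x\in s(C_i)$, and $C_iy=C_jy$ whenever $C_ix=C_jx$. Group the indices according to the value of $C_ix$. In each group the coefficients add up to $0$, and therefore $f_y=0$.

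(ii) Take any compact open neighbourhood $V$ of $x$ that is contained in $D_1\cap X$ and in all the open sets $s(D_gD_h\cap D_{gh})$. Put
\[
U:=\{y\in V\mid r(D_hy)\in V\text{ for all }h\in N\},
\]
a compact open neighbourhood of $x$. If $y\in U$ and $z=r(D_hy)$, then $r(D_gz)=r(D_{gh}y)\in V$ for all $g$, so $z\in U$. Hence $(D_gU)(D_hU)=D_gD_hU=D_{gh}U$.

(iii) Apply (i) to $f-\sum_g f(g)1_{B_g}$.
\end{proof}

\begin{remark}\label{rmk:local}
Fix $e\in\cE_R(G)$, with support groups $N_x$. We record three consequences.
\begin{enumerate}[\rm (i)]
\item In a chart for $N_x$ we have $N_y\subseteq\{B_gy\mid g\in N_x\}$ for all $y$ near $x$. Indeed, those $B_gy$ that lie in $G_y^y$ form a group, which contains $\supp e_y$ by \eqref{eq:local}.
\item If $e$ takes its values in a subring $R'$, then $e\in\cE_{R'}(G)$, again by \eqref{eq:local}.
\item If every $e_x$ is $0$ or $1$, then $e=1_U$ for an invariant set $U$. This set is clopen, by Lemma \ref{lem:local}(i) applied to $e$ and $1_X-e$. Conversely, $1_U\in\cE_R(G)$ for each clopen invariant $U$, and the associated summand is $I(U)$.
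\end{enumerate}
\end{remark}

\section{Character systems}

We now describe $\cE_R(G)$ by data that involve only $G$ and the characters of finite groups.

\begin{definitions}\label{def:system}
A \emph{character system} on $G$ is a family $(N_x,\cC_x)_{x\in X}$, where $N_x$ is a finite subgroup of $G_x^x$ and $\cC_x\subseteq\Irr(N_x)$, with the following properties.
\begin{enumerate}
\item[(C1)] Conjugation by each $\gamma\in G$ carries $(N_{s(\gamma)},\cC_{s(\gamma)})$ to $(N_{r(\gamma)},\cC_{r(\gamma)})$.
\item[(C2)] Each $N_x$ has a chart $(B_g)$ such that the following two conditions hold for every $y$ in its base. First, $N_y\subseteq\{B_gy\mid g\in N_x\}$, so that
\[
\theta_y\colon T_y:=\{g\in N_x\mid B_gy\in N_y\}\longrightarrow N_y,\qquad g\mapsto B_gy,
\]
is a surjective group homomorphism. Second, if $\chi\in\Irr(N_x)$, $\psi\in\Irr(N_y)$ and $\psi\circ\theta_y$ is a constituent of $\chi|_{T_y}$, then
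\[
\chi\in\cC_x\iff\psi\in\cC_y.
\]
\end{enumerate}
The system is \emph{trivial} if $\cC_x=\emptyset$ for all $x$, or $\cC_x=\Irr(N_x)$ for all $x$. It is \emph{$\pi$-closed} if every $\cC_x$ is $\pi$-closed. It is \emph{reduced} if every $N_x$ is the support group of $e_{\cC_x}$.
\end{definitions}

\begin{theorem}\label{thm:systems}
Let $G$ be an ample groupoid, $\pi$ a set of primes, and $S$ a connected $\cO_\pi$-algebra with $\pi(S)=\pi$. Every $\pi$-closed character system defines an element $e\in\cE_S(G)$, where $e_x$ is the image of $e_{\cC_x}$ in $SN_x$. This element is trivial if and only if the system is trivial. Every element of $\cE_S(G)$ comes from exactly one reduced $\pi$-closed character system.
\end{theorem}

The proof rests on two lemmas about finite groups, in which $S$ is as in the theorem. The first is classical block theory when $S$ is a field.

\begin{lemma}\label{lem:blocks}
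Let $N$ be a finite group. If $\cC\subseteq\Irr(N)$ is $\pi$-closed, then $e_\cC\in\cO_\pi N$. Writing $\bar e_\cC$ for its image in $SN$, the map $\cC\mapsto\bar e_\cC$ is a bijection from the $\pi$-closed sets onto the central idempotents of $SN$. Moreover, $e_\cC$ and $\bar e_\cC$ have the same support group.
\end{lemma}

\begin{proof}
A maximal ideal of $\cO_\pi$ either contains some $p\in\pi$ or contains no prime number. In both cases the coefficients of $e_\cC$ lie in the localization at that ideal: by (B2) in the first case, and because $|N|$ becomes invertible in the second. Hence they lie in $\cO_\pi$.

The centers $Z(\cO_\pi N)$ and $Z(SN)$ are free on the class sums. So $\omega_\chi$ induces an $S$-algebra homomorphism $\bar\omega_\chi\colon Z(SN)\to S$. It sends $\bar e_\cC$ to $1$ if $\chi\in\cC$ and to $0$ otherwise, which gives injectivity.

The kernel of $\bar\omega_\chi$ is spanned by the images of the elements $z-\omega_\chi(z)1$, with $z$ a class sum. A product of such elements, one for each $\chi$, is killed by every central character and so vanishes in $Z(\cO_\pi N)$. Therefore $\prod_\chi\ker\bar\omega_\chi=0$, and every element of $\bigcap_\chi\ker\bar\omega_\chi$ is nilpotent.

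Now fix an idempotent $a\in Z(SN)$. Since $S$ is connected, each $\bar\omega_\chi(a)$ is $0$ or $1$. Put $\cC:=\{\chi\mid\bar\omega_\chi(a)=1\}$. Given $p\in\pi$, choose a maximal ideal $\mathfrak m$ of $S$ containing $p$, and apply (B1) to its preimage in $\cO$. If $\chi$ and $\psi$ are in the same $p$-block, then $\bar\omega_\chi(a)$ and $\bar\omega_\psi(a)$ are congruent modulo $\mathfrak m$, hence equal. Thus $\cC$ is $\pi$-closed. By the previous paragraph $a-\bar e_\cC$ is nilpotent, so $a=\bar e_\cC$ by Remark \ref{rmk:idem}(i).

Finally, let $M$ be the support group of $\bar e_\cC$. It is contained in that of $e_\cC$. By what we have proved, $\bar e_\cC=\bar e_\cD$ for a $\pi$-closed $\cD\subseteq\Irr(M)$. The idempotents $e_\cC,e_\cD\in\cO_\pi N$ commute, so they are equal by Remark \ref{rmk:idem}(ii). Hence $e_\cC$ is supported in $M$.
\end{proof}

\begin{lemma}\label{lem:biset}
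Let $T$ be a subgroup of a finite group $N$, and let $\theta\colon T\to M$ be a surjective homomorphism with kernel $L$. Let $N$ act on $N/L$ on the left, and let $M$ act on the right by $gL\cdot\theta(t)=gtL$. For $\pi$-closed sets $\cC\subseteq\Irr(N)$ and $\cD\subseteq\Irr(M)$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\bar e_\cC\cdot L=L\cdot\bar e_\cD$ in $S[N/L]$.
\item If $\chi\in\Irr(N)$, $\psi\in\Irr(M)$ and $\psi\circ\theta$ is a constituent of $\chi|_T$, then $\chi\in\cC$ if and only if $\psi\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Left multiplication by $e_\cC$ and right multiplication by $e_\cD$ are commuting idempotent endomorphisms of the left $N$-module $\cO_\pi[N/L]$. This module is generated by the coset $L$, so (i) says that they become equal over $S$. By Remark \ref{rmk:idem}(ii) this holds if and only if they are equal over $\cO_\pi$, or equivalently over $\CC$.

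Now $\CC[N/L]$ is the direct sum of the spaces $e_\chi\CC[N/L]e_\psi$. On such a space the first operator is $1$ or $0$ according as $\chi\in\cC$ or not, and the second is $1$ or $0$ according as $\psi\in\cD$ or not. The left module $\CC[N/L]e_\psi$ has character $\psi(1)\Ind_T^N(\psi\circ\theta)$. By Frobenius reciprocity, $e_\chi\CC[N/L]e_\psi\neq0$ exactly when $\psi\circ\theta$ is a constituent of $\chi|_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
Consider any family of finite subgroups $N_x\le G_x^x$ and $\pi$-closed sets $\cC_x\subseteq\Irr(N_x)$, and define $e$ by $e_x=\bar e_{\cC_x}$. Fix a chart $(B_g)$ for $N_x$ and a point $y$ of its base with $N_y\subseteq\{B_gy\mid g\in N_x\}$. Let $L=\ker\theta_y$. We have $B_gy=B_hy$ if and only if $h^{-1}g\in L$. So $gL\mapsto B_gy$ embeds $N_x/L$ in $G_y$, and it sends $\bar e_{\cC_x}\cdot L$ to $\sum_g e(g)B_gy$ and $L\cdot\bar e_{\cC_y}$ to $e_y$. By Lemma \ref{lem:biset}, the second condition in (C2) holds at $y$ if and only if $e$ satisfies \eqref{eq:local} at $y$.

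Suppose that the family is a character system. Then $e$ is a class function by (C1). For a chart as in (C2), with base $U$, we have just seen that $e1_U=\sum_g e(g)1_{B_g}$. Thus $e\in\cE_S(G)$. The assertion about triviality follows from Lemma \ref{lem:blocks}.

Conversely, fix $e\in\cE_S(G)$. Let $N_x$ be the support group of $e_x$, and let $\cC_x$ be the unique $\pi$-closed set with $e_x=\bar e_{\cC_x}$. Then (C1) holds because $e$ is a class function. In a small enough chart, (C2) follows from Remark \ref{rmk:local}(i), Lemma \ref{lem:local}(iii) and the first paragraph. By the last assertion of Lemma \ref{lem:blocks}, this system is reduced, and it is the only reduced system that defines $e$.
\end{proof}

To pass to an arbitrary connected ring, we adjoin roots of unity.

\begin{lemma}\label{lem:extend}
Let $R$ be a connected ring and $\pi=\pi(R)$. Then $R$ is a subring of a connected $\cO_\pi$-algebra $S$ with $\pi(S)=\pi$.
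\end{lemma}

\begin{proof}
Let $Z_n\subseteq\cO$ be the ring generated by the $n!$-th roots of unity. It is a Dedekind domain, so $Z_{n+1}$ is a finitely generated projective $Z_n$-module of positive rank. Put $R_1=R$, and suppose that a connected $Z_n$-algebra $R_n$ has been constructed. Every nonzero direct factor of the ring $R_n\otimes_{Z_n}Z_{n+1}$ is a finitely generated projective $R_n$-module of constant positive rank. Let $R_{n+1}$ be such a factor of least rank. It is a connected $Z_{n+1}$-algebra, and it is faithfully flat over $R_n$. Hence $R_n\to R_{n+1}$ is injective and sends non-units to non-units. Take $S=\bigcup_nR_n$.
\end{proof}

\begin{corollary}\label{cor:summands}
Let $R\subseteq S$ be as in Lemma \ref{lem:extend}. The direct summands of $A_R(G)$ are in bijection with the reduced $\pi$-closed character systems on $G$ for which all the $\bar e_{\cC_x}$ have coefficients in $R$.
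\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:summands}, Remark \ref{rmk:local}(ii) and Theorem \ref{thm:systems}.
\end{proof}

\section{Finite normal bundles}

In a character system, the groups $N_y$ near $x$ are subquotients of $N_x$. In this section we show that, in two important cases, the support groups near $x$ are copies of $N_x$.

\begin{definition}
Let $G$ be an \'etale groupoid. A family of finite subgroups $N_x\le G_x^x$ is \emph{normal} if $\gamma N_{s(\gamma)}\gamma^{-1}=N_{r(\gamma)}$ for all $\gamma\in G$. It is \emph{locally trivial at} $x$ if $x$ has an open neighbourhood $V\subseteq X$ such that $\bigcup_{y\in V}N_y$ is a finite disjoint union of open bisections with source $V$. A \emph{finite normal bundle} is a normal family that is locally trivial at every unit. It is \emph{nontrivial} if some fibre $N_x$ is a nontrivial group.
\end{definition}

\begin{remark}\label{rmk:bundle}
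The set of units at which a normal family is locally trivial is open. It is also invariant, as one sees by conjugating with open bisections. At such a unit $x$, label the bisections $D_g$ so that $g\in D_g$. For $y$ near $x$ we have $(D_gy)(D_hy)=D_{gh}y$, so $g\mapsto D_gy$ is an isomorphism $N_x\to N_y$.
\end{remark}

\begin{proposition}\label{prop:bundle}
Let $G$ be an ample groupoid that is Hausdorff or minimal. Then the support groups of any $e\in\cE_R(G)$ form a finite normal bundle.
\end{proposition}

\begin{proof}
The family $(N_x)$ of support groups is normal because $e$ is a class function. Fix $x$ and a chart $(B_g)$ for $N_x$ on whose base $U$ both \eqref{eq:local} and Remark \ref{rmk:local}(i) hold. It suffices to show, possibly after shrinking the chart, that $g\mapsto B_gy$ is a bijection $N_x\to N_y$ for all $y\in U$.

Case 1. Suppose that $G$ is Hausdorff. By Lemma \ref{lem:local}(ii) we may take the $B_g$ pairwise disjoint. Then $g\mapsto B_gy$ is injective, and \eqref{eq:local} gives $e(B_gy)=e(g)$. So the subgroup $\{g\mid B_gy\in N_y\}$ contains $\supp e_x$ and must be all of $N_x$. Surjectivity is Remark \ref{rmk:local}(i).

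Case 2. Suppose that $G$ is minimal. Remark \ref{rmk:local}(i) gives $|N_y|\le|N_x|$ for $y\in U$. Every orbit meets $U$, so this inequality holds for all $y\in X$. As $x$ was arbitrary, all the groups have the same order. The inclusion $N_y\subseteq\{B_gy\mid g\in N_x\}$ now forces the required bijection.
\end{proof}

\section{Decomposability}

If $R$ has an idempotent $c\ne0,1$, then $A_R(G)=cA_R(G)\oplus(1-c)A_R(G)$ is decomposable for every $G$. Our main theorem deals with all other rings.

\begin{theorem}\label{thm:main}
Let $G$ be an arbitrary ample groupoid, $R$ a connected ring and $\pi=\pi(R)$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A_R(G)$ is decomposable.
\item $A_{\ZZ_\pi}(G)$ is decomposable.
\item $G$ has a nontrivial $\pi$-closed character system.
\end{enumerate}
These conditions are implied by the next one, and they are equivalent to it if $G$ is Hausdorff or minimal.
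\begin{enumerate}[\rm (i)]
\setcounter{enumi}{3}
\item At least one of the following holds:
\begin{enumerate}[\rm (a)]
\item $G$ is topologically decomposable.
\item $G$ has a finite normal bundle in which some fibre has more than one $\pi$-block.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:summands}, $A_R(G)$ is decomposable if and only if $\cE_R(G)$ has a nontrivial element. Choose $S\supseteq R$ as in Lemma \ref{lem:extend}. Since $\cE_R(G)\subseteq\cE_S(G)$, Theorem \ref{thm:systems} shows that (i) implies (iii).

Assume (iii). Theorem \ref{thm:systems}, applied to the ring $\cO_\pi$, gives a nontrivial $e\in\cE_{\cO_\pi}(G)$. The augmentation $\varepsilon(x):=\sum_{\gamma\in G_x}e(\gamma)$ is an idempotent, so it is $0$ or $1$. The function $\varepsilon$ is invariant, and it is locally constant by \eqref{eq:local}. If it is not constant, then $G$ is topologically decomposable and (ii) holds. So, replacing $e$ by $1_X-e$ if necessary, we may assume that $\varepsilon=1$.

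Let $\Sigma$ be the Galois group over $\QQ$ of the field generated by all roots of unity. For $\sigma\in\Sigma$ we have $\sigma\circ e\in\cE_{\cO_\pi}(G)$. Define a class function $e'$ by letting $e'_x$ be the product of the finitely many distinct central idempotents $\sigma\circ e_x$. For compact open $U$, the function $e1_U$ takes finitely many values, so it has finitely many $\Sigma$-conjugates, and their product is $e'1_U$. Thus $e'\in\cE_{\cO_\pi}(G)$. Its values are fixed by $\Sigma$, so they lie in $\cO_\pi\cap\QQ=\ZZ_\pi$, and $e'\in\cE_{\ZZ_\pi}(G)$ by Remark \ref{rmk:local}(ii). Each $e'_x$ has augmentation $1$, so $e'\neq0$. Since $e'e=e'$ and $e\ne1_X$, we also have $e'\ne1_X$. This proves (ii).

Assume (ii), and fix a nontrivial $e\in\cE_{\ZZ_\pi}(G)$. Composing with the homomorphism $\ZZ_\pi\to R$ gives an element of $\cE_R(G)$. By Remark \ref{rmk:idem}(ii), the image of $e_x$ is $0$ only if $e_x=0$, and it is $1$ only if $e_x=1$. So this element is nontrivial, and (i) holds.

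Next we show that (iv) implies (iii). A nontrivial clopen invariant set gives (i), and hence (iii). Given a bundle $(N_x)$ as in (b), let $\cC_x$ be the principal $\pi$-block of $N_x$. By Remark \ref{rmk:bundle} and Lemma \ref{lem:local}(ii), there is a chart for $N_x$ in which $T_y=N_x$ and $\theta_y$ is an isomorphism for every $y$. Isomorphisms preserve principal $\pi$-blocks, so (C1) and (C2) hold. The system is nontrivial because some $\cC_x$ is nonempty and proper.

Lastly, assume (i), with $G$ Hausdorff or minimal. Fix a nontrivial $e\in\cE_S(G)$. Its support groups form a finite normal bundle by Proposition \ref{prop:bundle}. If (b) fails, then every $e_x$ is $0$ or $1$ by Lemma \ref{lem:blocks}, and Remark \ref{rmk:local}(iii) gives (a).
\end{proof}

In particular, for every ample groupoid, decomposability over a field depends only on the characteristic, and decomposability in some characteristic implies decomposability in characteristic zero.

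Over a field, blocks can be removed from condition (iv). Let $F^*(N)$ be the generalized Fitting subgroup of a finite group $N$. Using the classification of finite simple groups, Harris \cite{Harris} proved the following. For odd $p$, the group $N$ has only one $p$-block if and only if $F^*(N)$ is a $p$-group. It has only one $2$-block if and only if it has no nontrivial normal subgroup of odd order and the simple quotient of each of its components is $M_{22}$ or $M_{24}$. We use this only in the next corollary, which follows at once from it and Theorem \ref{thm:main}.

\begin{corollary}\label{cor:fields}
Let $G$ be an ample groupoid that is Hausdorff or minimal, and let $K$ be a field of characteristic $p\ge0$. Then $A_K(G)$ is decomposable if and only if $G$ is topologically decomposable or has a finite normal bundle with a fibre $N$ as follows:
\begin{enumerate}[\rm (i)]
\item For $p=0$: $N$ is nontrivial.
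\item For $p$ odd: $F^*(N)$ is not a $p$-group.
\item For $p=2$: $N$ has a nontrivial normal subgroup of odd order, or a component whose simple quotient is neither $M_{22}$ nor $M_{24}$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:clopen}
Let $G$ be an arbitrary ample groupoid and $R$ a connected ring. Suppose that no prime dividing the order of a finite normal subgroup of an isotropy group is invertible in $R$. Then $U\mapsto I(U)$ is a bijection from the clopen invariant subsets of $X$ onto the direct summands of $A_R(G)$. This applies whenever the isotropy groups are torsion-free, and to every $G$ when $R=\ZZ$.
\end{corollary}

\begin{proof}
We use a classical trace argument (compare \cite{Coleman}). Let $\pi=\pi(R)$ and let $(N_x,\cC_x)$ be a $\pi$-closed character system. The coefficient of the identity in $e_{\cC_x}$ is $|N_x|^{-1}\sum_{\chi\in\cC_x}\chi(1)^2$. It lies in $\ZZ_\pi$ by Lemma \ref{lem:blocks}, while every prime factor of $|N_x|$ lies in $\pi$. So it is an integer, and $\cC_x$ is $\emptyset$ or $\Irr(N_x)$. Now apply Corollary \ref{cor:summands} and Remark \ref{rmk:local}(iii).
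\end{proof}

The examples below show that (b) cannot be tested on one isotropy group at a time, and that (iv) cannot replace (iii) in general.

\begin{examples}\label{exm:main}
(1) Let the lamplighter group $\Gamma=(\bigoplus_\ZZ\ZZ/2)\rtimes\ZZ$ act on the Cantor set $X$ through a free minimal action of $\ZZ$, and let $G$ be the transformation groupoid. Every isotropy group is $\bigoplus_\ZZ\ZZ/2$, whose rational group algebra is decomposable. A finite normal bundle in $G$ is compact, so the elements of $\Gamma$ occurring in it form a finite subset of $\bigoplus_\ZZ\ZZ/2$. This subset is invariant under the shift, and hence is $\{0\}$. Therefore $A_R(G)$ is indecomposable for every connected $R$.

(2) Let $L$ be a subgroup of finite index in a countable group $\Gamma$. Let $Y=(\Gamma/L)\times\NN$, with $\Gamma$ acting on the first factor, and let $X=Y\cup\{\infty\}$ be its one-point compactification. Define
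\[
G(\Gamma,L):=(Y\times Y)\sqcup\Gamma,
\]
where $Y\times Y$ is the pair groupoid, open and discrete, and $\Gamma$ is the isotropy group at $\infty$. The basic neighbourhoods of $g\in\Gamma$ are
\[
B_g^n:=\{g\}\cup\{(gy,y)\mid y\in(\Gamma/L)\times\{n,n+1,\dots\}\}\qquad(n\geq 0).
\]
This groupoid is ample, and it is effective if $\Gamma$ acts faithfully on $\Gamma/L$. The set $Y$ is a dense orbit with trivial isotropy. So there is no nontrivial clopen invariant set and no nontrivial finite normal bundle, and (iv) fails.

Suppose that $\Gamma$ is finite, and take $R\subseteq S$ as in Lemma \ref{lem:extend}. By \eqref{eq:local}, the map $e\mapsto e_\infty$ identifies $\cE_S(G(\Gamma,L))$ with the central idempotents of $S\Gamma$ that act as $0$ or $1$ on $S[\Gamma/L]$. By Lemmas \ref{lem:blocks} and \ref{lem:biset} and Theorem \ref{thm:main}, the algebra $A_R(G(\Gamma,L))$ is decomposable if and only if some $\pi$-block of $\Gamma$ contains no constituent of $\Ind_L^\Gamma1$. Thus any criterion valid for all ample groupoids has to decide this question about characters.

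For instance, take $\Gamma=S_3$ and $|L|=2$. The only character missing from $\Ind_L^\Gamma 1$ is the sign, which lies in the principal $2$-block and in the principal $3$-block. So the algebra of this effective groupoid is decomposable exactly when $6$ is invertible in $R$.
\end{examples}

\section{Reduced $C^*$-algebras}

For an \'etale groupoid $G$, let $C_c(G)$ be the span of the continuous compactly supported functions on open bisections, extended by zero. It acts on $\ell^2(G_x)$ by left convolution $\lambda_x$, and $C^*_r(G)$ is its completion in the norm $\sup_x\|\lambda_x(f)\|$. If $G$ is ample, then $A_\CC(G)$ is dense in $C^*_r(G)$.

As usual, we identify $a\in C^*_r(G)$ with the function $\gamma\mapsto\langle\lambda_{s(\gamma)}(a)\delta_{s(\gamma)},\delta_\gamma\rangle$ (see \cite{Renault,KS}). Products and adjoints are then given by the same formulas as in $C_c(G)$, we have $\|a\|_\infty\le\|a\|$, and $a$ is continuous if $G$ is Hausdorff. Compressing $\lambda_x$ to $\ell^2(G_x^x)$ gives a contraction $\vartheta_x\colon C^*_r(G)\to C^*_r(G_x^x)$, which restricts functions to $G_x^x$.

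We begin with the analogue of Burns's theorem. It is probably known to specialists, and we include a proof.

\begin{lemma}\label{lem:groupcstar}
Let $\Gamma$ be a discrete group. Every central projection $z\in C^*_r(\Gamma)$ lies in $\CC N$ for some finite normal subgroup $N$.
\end{lemma}

\begin{proof}
The coefficients of $z$ are square summable and constant on conjugacy classes. So $z\in C^*_r(\Delta)$, where $\Delta$ is the subgroup of elements with finitely many conjugates. This subgroup is the directed union of finitely generated normal subgroups $H$ of $\Gamma$. Hence some $C^*_r(H)$ contains a self-adjoint element within $1/4$ of $z$ and, by functional calculus, a projection within $1/2$ of $z$. By Remark \ref{rmk:idem}(i) that projection is $z$.

By a theorem of B.~H.~Neumann (see \cite[Section 4.1]{Passman}), in a finitely generated group $H$ with finite conjugacy classes the torsion elements form a finite characteristic subgroup $N$, and $H/N\cong\ZZ^n$. The orbit of $z$ under the dual action of $\mathbb T^n$ on $C^*_r(H)$ is a connected set of central projections, so it is a single point by Remark \ref{rmk:idem}(i). Thus $z$ is supported in $N$.
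\end{proof}

\begin{lemma}\label{lem:cstarclass}
Let $P$ be the projection onto a direct summand of $C^*_r(G)$. There is a class function $e\colon G\to\CC$ such that $P(h)(\gamma)=e(\gamma)h(s(\gamma))$ for all $h\in C_c(X)$. Each $e_x$ is a central idempotent of $\CC G_x^x$ with finite support group. If $e$ is $0$ or $1_X$, then $P$ is $0$ or the identity.
\end{lemma}

\begin{proof}
The relations $P(h)h'=P(hh')=h'P(h)$ show that $e$ exists and vanishes off the isotropy. Given $\gamma\in G$, take $f$ supported on a bisection with $f(\gamma)=1$, and $h\in C_c(X)$ with $hf=f=fh$. For $g$ in the isotropy group at $s(\gamma)$, evaluating $P(h)f=fP(h)$ at $\gamma g$ gives $e(\gamma g\gamma^{-1})=e(g)$.

For real $h$ with $h(x)=1$ we have $e_x=\vartheta_x(P(h))\in C^*_r(G_x^x)$. Since $P(h)^*=P(h)$ and $P(h)^2=P(h^2)$, and $e$ is a class function, $e_x$ is a central projection. So Lemma \ref{lem:groupcstar} applies. The last assertion holds because $C_c(X)$ contains an approximate identity.
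\end{proof}

We cannot expect \eqref{eq:local} to hold for this function, since new small coefficients may appear near a given unit. We shall therefore build a bundle from the large coefficients only.

\begin{theorem}\label{thm:cstar}
Let $G$ be a Hausdorff \'etale groupoid or a minimal ample groupoid. Then $C^*_r(G)$ is decomposable if and only if $G$ is topologically decomposable or has a nontrivial finite normal bundle.
\end{theorem}

\begin{proof}
Given a nontrivial clopen invariant set $U$, put $e=1_U$. Given a nontrivial finite normal bundle, put $e_x=|N_x|^{-1}\sum_{g\in N_x}g$. In both cases $e$ is a class function, and $eh\in C_c(G)$ for all $h\in C_c(X)$; for the bundle this follows from local triviality and a partition of unity. So $f\mapsto ef=fe$ is an idempotent bimodule map on $C_c(G)$, different from $0$ and from the identity. Convolution by $e$ is an orthogonal projection on each $\ell^2(G_x)$. Hence the map extends to $C^*_r(G)$, which is therefore decomposable.

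Conversely, suppose that $C^*_r(G)$ has a nonzero proper direct summand and that $G$ is not topologically decomposable. Let $P$ and $e$ be as in Lemma \ref{lem:cstarclass}, and let $M_x$ be the support group of $e_x$. Call $x$ \emph{good} if there are pairwise disjoint open bisections $D_g\ni g$, for $g\in M_x$, with $D_1\subseteq X$, such that each function $y\mapsto e(D_gy)$ is continuous at $x$.

\emph{Step 1: good units.} If $G$ is Hausdorff, every unit is good. We claim that some unit is good if $G$ is ample. Fix a nonempty compact open $U\subseteq X$ and a sequence $f_n\in A_\CC(G)$ converging to $P(1_U)$. Then $f_n\to e$ uniformly on $s^{-1}(U)$. Let $\mathcal B$ be a countable set of compact open bisections, closed under products and inverses, that contains $U$ and the bisections used to write the $f_n$. By Baire's theorem, some $x\in U$ lies on the boundary of none of the open sets $s(B\cap B')$ with $B,B'\in\mathcal B$.

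Each $g\in M_x$ belongs to some $D_g\in\mathcal B$, and we take $D_1=U$. For $B\in\mathcal B$, the function $y\mapsto1_B(D_gy)$ is the characteristic function of $s(B\cap D_g)$, so it is constant near $x$. By uniform convergence, $y\mapsto e(D_gy)$ is continuous at $x$. Taking $B=D_h$ shows that the $D_g$ are disjoint over a neighbourhood of $x$. So $x$ is good.

\emph{Step 2: $e$ is constant on $X$.} The restriction $e|_X$ is invariant, and it has rational values by the formula for $e_\cC$. If $G$ is Hausdorff, it is continuous. Then $\{y\in X\mid e(y)<t\}$ is clopen and invariant for every irrational $t$, so $e|_X$ is constant. If $G$ is minimal, then $e|_X$ is continuous at a good unit, which lies in the closure of every orbit, and again $e|_X$ is constant. Call its value $c$. Since $e_y$ is a projection,
\begin{equation}\label{eq:mass}
\sum_{\gamma\in G_y}|e(\gamma)|^2=c\qquad\text{for all }y\in X.
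\end{equation}

\emph{Step 3: the bundle.} If $e$ vanished off $X$, then $c=c^2$ and $e$ would be $0$ or $1_X$. So $e(\gamma_0)\ne0$ for some $\gamma_0\notin X$. The values of $|e|$ are algebraic numbers, so we may fix $t$ with $0<t<|e(\gamma_0)|$ that is not one of them. Define
\[
W_y:=\{\gamma\in G_y\mid |e(\gamma)|>t\},\qquad N_y:=\langle W_y\rangle\le M_y.
\]
This is a normal family of finite groups, not all trivial.

Let $x$ be good. As $y\to x$ we have $\sum_{g\in M_x}|e(D_gy)|^2\to c$. So for $y$ near $x$, the elements of $G_y$ outside $\bigcup_gD_g$ contribute less than $t^2$ to \eqref{eq:mass}. Also, for $y$ near $x$, we have $|e(D_gy)|>t$ if and only if $|e(g)|>t$. Hence there is an open neighbourhood $V$ of $x$ on which
\[
W_y=\{D_gy\mid g\in W_x\}\quad\text{and}\quad (D_gD_h)y=D_{gh}y\quad(g,h\in M_x).
\]
For $y\in V$, the set $\{g\in M_x\mid D_gy\in G_y^y\}$ is a subgroup containing $W_x$, and $g\mapsto D_gy$ is a homomorphism on it. Therefore $N_y=\{D_gy\mid g\in N_x\}$. So the family is locally trivial at every good unit. This finishes the Hausdorff case. In the minimal case, the family is locally trivial on a nonempty open invariant set by Remark \ref{rmk:bundle}, and that set is $X$.
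\end{proof}

For example, if $G$ is ample, minimal and effective, then a finite normal bundle is an open subset of the isotropy and so is trivial. Thus $C^*_r(G)$ is indecomposable, as is $A_R(G)$ for connected $R$, whether or not $G$ is Hausdorff.

\begin{proposition}\label{prop:compare}
Let $G$ be an ample groupoid. If $A_\CC(G)$ is decomposable, then so is $C^*_r(G)$. The converse holds if $G$ is Hausdorff, or minimal, or has amenable isotropy groups.
\end{proposition}

\begin{proof}
For $e\in\cE_\CC(G)$, every $e_x$ is self-adjoint, so every $e1_U$ is a projection. Hence $f\mapsto ef$ is contractive and extends to $C^*_r(G)$. This proves the first assertion. For Hausdorff or minimal $G$, the converse follows from Theorems \ref{thm:main} and \ref{thm:cstar}.

Suppose that the isotropy groups are amenable. It suffices to show that the function $e$ of Lemma \ref{lem:cstarclass} is locally in $A_\CC(G)$. Fix $x\in X$. Following Christensen and Neshveyev \cite{CN}, consider the seminorm $\|a\|_x:=\inf_U\|1_Ua1_U\|$, where $U$ runs over the compact open neighbourhoods of $x$ in $X$. If $f\in A_\CC(G)$ vanishes on $G_x^x$, then $(1_Uf)_x=0$ for small $U$, so $\|f\|_x=0$ by Lemma \ref{lem:local}(i).

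Let $A_x$ be the $*$-algebra spanned by the $1_B$ with $B\cap G^x_x\neq\emptyset$. Restriction is a $*$-homomorphism from $A_x$ onto $\CC G_x^x$. For $f\in A_x$ and any $U$, we have $f1_V=1_Uf1_V$ for all small $V$. It follows that $\|f\|_x=\inf_V\|f1_V\|$ and that $\|\cdot\|_x$ is a $C^*$-seminorm on $A_x$. It descends to $\CC G^x_x$, where it is dominated by the reduced norm because $G_x^x$ is amenable. Thus $\|a\|_x\le\|\vartheta_x(a)\|$ for all $a\in A_\CC(G)$, and by continuity for all $a\in C^*_r(G)$.

Take a chart $(B_g)$ with base $U$ for the support group of $e_x$, and form the idempotent $q=\sum_ge(g)1_{B_g}$. Then $\vartheta_x(P(1_U)-q)=0$. After shrinking the chart by Lemma \ref{lem:local}(ii), we get $\|P(1_U)-q\|<1$. Since $P(1_U)q=P(q)=qP(1_U)$, Remark \ref{rmk:idem}(i) gives $e1_U=P(1_U)=q\in A_\CC(G)$.
\end{proof}

The converse fails in general. The following is a variant of an example of Khoshkam and Skandalis \cite{KS}.

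\begin{example}\label{exm:free}
Let $\Gamma$ be the free group on $a,b$, and let $G=G(\Gamma,\Gamma)$ be as in Examples \ref{exm:main}(2). The isotropy groups are torsion-free and there is a dense orbit, so $A_\CC(G)$ is indecomposable by Corollary \ref{cor:clopen}. Let $m$ be the average of the four functions $1_{B^0_g}$ with $g\in\{a^{\pm1},b^{\pm1}\}$. Then $\lambda_y(m)=1$ for $y\in Y$, while $\|\lambda_\infty(m)\|<1$ by Kesten's theorem. So $m^n$ converges to an element $z$ with $\lambda_y(z)=1$ for $y\in Y$ and $\lambda_\infty(z)=0$. This is a nontrivial central projection of $C^*_r(G)$.
\end{example}

\section{Higher-rank graphs}

It remains to relate our results to the earlier ones on graph algebras. For any graph $E$, the isotropy groups of $G_E$ are subgroups of $\ZZ$. So Corollary \ref{cor:clopen} gives the equivalence of conditions (i), (ii) and (iv) of \cite[Theorem 5.2]{CMMS}. The equivalence of its condition (iv) with the graph condition (iii) does not involve the coefficients. Thus that theorem holds over every connected ring.

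For $k$-graphs, Larki \cite{Larki} characterized the decomposability of $C^*(\Lambda)$ when $\Lambda$ is row-finite and locally convex, by way of the primitive ideal space. We now let $\Lambda$ be any finitely aligned $k$-graph. We use the conventions of \cite{CP}, in which paths run opposite to those of \cite{CMMS}. Thus $v\Lambda H$ is the set of paths with range $v$ and source in $H$, and $\MCE(\lambda,\mu)$ is the finite set of minimal common extensions of $\lambda$ and $\mu$. A set $H\subseteq\Lambda^0$ is \emph{hereditary} if $r(\lambda)\in H$ implies $s(\lambda)\in H$. The set
\[
H^\perp:=\{v\in\Lambda^0\mid v\Lambda H=\emptyset\}
\]
is always hereditary.

We recall some facts from \cite{FMY} and \cite[Section 5]{CP}. The boundary path groupoid $G_\Lambda$ is a Hausdorff ample groupoid with unit space $\partial\Lambda$, whose elements are the triples $(\lambda x,d(\lambda)-d(\mu),\mu x)$. We have $\KP_R(\Lambda)\cong A_R(G_\Lambda)$ and $C^*(\Lambda)\cong C^*(G_\Lambda)$, and the latter equals $C^*_r(G_\Lambda)$ because $G_\Lambda$ is amenable \cite{RW}. The \emph{cylinders} $Z(\lambda)=\lambda\partial\Lambda$ are nonempty, compact and open, and
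\[
Z(\lambda)\cap Z(\mu)=\bigcup_{\tau\in\MCE(\lambda,\mu)}Z(\tau).
\]
The sets $Z(\lambda)\setminus\bigcup_{\alpha\in F}Z(\lambda\alpha)$, with $F\subseteq s(\lambda)\Lambda$ finite and not exhaustive, form a basis of $\partial\Lambda$. That $F$ is not exhaustive means that some $\mu\in s(\lambda)\Lambda$ has no common extension with any member of $F$, and then the basic set contains $Z(\lambda\mu)$. Hence every nonempty open set contains a cylinder.

\begin{definition}
A hereditary set $H$ is \emph{finitely separated} if for every vertex $v$ there is a finite set $F\subseteq v\Lambda$ with the following property: for all $\mu\in v\Lambda H$ and $\nu\in v\Lambda H^\perp$, some member of $F$ has a common extension with exactly one of $\mu$ and $\nu$.
\end{definition}

\begin{theorem}\label{thm:kgraph}
Let $\Lambda$ be a finitely aligned $k$-graph and $R$ a connected ring. The following are equivalent:
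\begin{enumerate}[\rm (i)]
\item $\KP_R(\Lambda)$ is decomposable.
\item $C^*(\Lambda)$ is decomposable.
\item $G_\Lambda$ is topologically decomposable.
\item There is a finitely separated hereditary set $H$ with $H\neq\emptyset$ and $H^\perp\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
The isotropy groups of $G_\Lambda$ embed in $\ZZ^k$. So (i), (ii) and (iii) are equivalent by Theorems \ref{thm:main} and \ref{thm:cstar}. For a finite set $F\subseteq v\Lambda$, a point $x\in Z(v)$ and a path $\mu\in v\Lambda$, write
\[
F_x:=\{\alpha\in F\mid x\in Z(\alpha)\},\qquad F^\mu:=\bigcup_{x\in Z(\mu)}F_x.
\]
Then $F^\mu$ is the set of members of $F$ that have a common extension with $\mu$.

Assume (iii). Let $U$ be a nontrivial clopen invariant set, and put $H:=\{v\mid Z(v)\subseteq U\}$. By invariance, $Z(\lambda)\subseteq U$ if and only if $s(\lambda)\in H$, so $H$ is hereditary. Since nonempty open sets contain cylinders, $Z(\lambda)\cap U=\emptyset$ if and only if $s(\lambda)\in H^\perp$, and both $H$ and $H^\perp$ are nonempty.

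Fix a vertex $v$. The compact open set $U\cap Z(v)$ is a finite union of basic sets. So there is a finite $F\subseteq v\Lambda$, containing $v$, such that for $x\in Z(v)$ the set $F_x$ determines whether $x\in U$. Add to $F$ the minimal common extensions of all its nonempty subsets. By finite alignment $F$ stays finite, and it is now closed under minimal common extensions. Then each $F_x$ has a member $\alpha_x$ that extends all the others, and $F_x$ is the set of initial segments of $\alpha_x$ that lie in $F$.

Suppose that $F^\mu=F^\nu$ for some $\mu\in v\Lambda H$ and $\nu\in v\Lambda H^\perp$. Choose $\alpha$ of maximal degree in this set, and points $x\in Z(\alpha)\cap Z(\mu)$ and $y\in Z(\alpha)\cap Z(\nu)$. Maximality gives $\alpha_x=\alpha=\alpha_y$, so $F_x=F_y$. But $x\in U$ and $y\notin U$, a contradiction. Thus (iv) holds.

Conversely, assume (iv). For a hereditary set $T$, the set $U_T:=\bigcup_{s(\lambda)\in T}Z(\lambda)$ is open and invariant, so its closure is invariant. Every cylinder meets $U_H$ or lies in $U_{H^\perp}$. Hence the nonempty closed sets $\overline{U_H}$ and $\overline{U_{H^\perp}}$ cover $\partial\Lambda$, and it suffices to show that they are disjoint.

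Suppose that $x$ lies in both. Let $v=r(x)$, and let $F\subseteq v\Lambda$ be given by finite separation. The set $Q:=\{y\in Z(v)\mid F_y=F_x\}$ is an open neighbourhood of $x$, so it meets $Z(\lambda)$ for some $\lambda\in v\Lambda H$. Choose a cylinder $Z(\lambda')\subseteq Q\cap Z(\lambda)$ and $\mu\in\MCE(\lambda,\lambda')$. Then $\mu\in v\Lambda H$ and $Z(\mu)\subseteq Q$. In the same way we find $\nu\in v\Lambda H^\perp$ with $Z(\nu)\subseteq Q$. Now $F^\mu=F_x=F^\nu$, contrary to the choice of $F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} G. Aranda Pino and A. R. Nasr-Isfahani, Decomposable Leavitt path algebras for arbitrary graphs, \emph{Forum Math.} \textbf{27} (2015), 3509--3532.

\bibitem{Burns} R. G. Burns, Central idempotents in group rings, \emph{Canad. Math. Bull.} \textbf{13} (1970), 527--528.

\bibitem{CN} J. Christensen and S. Neshveyev, (Non)exotic completions of the group algebras of isotropy groups, \emph{Int. Math. Res. Not.} (2022), 15155--15186.

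\bibitem{CFST} L. O. Clark, C. Farthing, A. Sims and M. Tomforde, A groupoid generalisation of Leavitt path algebras, \emph{Semigroup Forum} \textbf{89} (2014), 501--517.

\bibitem{CMMS} L. O. Clark, D. Mart\'{\i}n Barquero, C. Mart\'{\i}n Gonz\'alez and M. Siles Molina, Using Steinberg algebras to study decomposability of Leavitt path algebras, \emph{Forum Math.} \textbf{29} (2017), 1311--1324. Numbering follows the arXiv version of March 2016.

\bibitem{CMMS2} L. O. Clark, D. Mart\'{\i}n Barquero, C. Mart\'{\i}n Gonz\'alez and M. Siles Molina, Using the Steinberg algebra model to determine the center of any Leavitt path algebra, arXiv:1604.01079.

\bibitem{CP} L. O. Clark and Y. E. P. Pangalela, Kumjian--Pask algebras of finitely aligned higher-rank graphs, \emph{J. Algebra} \textbf{482} (2017), 364--397; arXiv:1512.06547.

\bibitem{Coleman} D. B. Coleman, Idempotents in group rings, \emph{Proc. Amer. Math. Soc.} \textbf{17} (1966), 962.

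\bibitem{FMY} C. Farthing, P. S. Muhly and T. Yeend, Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid approach, \emph{Semigroup Forum} \textbf{71} (2005), 159--187.

\bibitem{Harris} M. E. Harris, On the $p$-deficiency class of a finite group, \emph{J. Algebra} \textbf{94} (1985), 411--424.

\bibitem{Hong} J. H. Hong, Decomposability of graph $C^*$-algebras, \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005), 115--126.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{KS} M. Khoshkam and G. Skandalis, Regular representation of groupoid $C^*$-algebras and applications to inverse semigroups, \emph{J. Reine Angew. Math.} \textbf{546} (2002), 47--72.

\bibitem{Larki} H. Larki, Primitive ideal space of higher-rank graph $C^*$-algebras and decomposability, arXiv:1712.03234.

\bibitem{Navarro} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.

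\bibitem{Oinert} J. \"Oinert, Central idempotents in group-graded rings, arXiv:2605.20008.

\bibitem{Passman} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.

\bibitem{Renault} J. Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem{RW} J. Renault and D. P. Williams, Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 2255--2283.

\bibitem{Steinberg} B. Steinberg, A groupoid approach to discrete inverse semigroup algebras, \emph{Adv. Math.} \textbf{223} (2010), 689--727.

\end{thebibliography}

\end{document}
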